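\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lam}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\stir}[2]{\genfrac\{\}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp microscopic propagation bounds]{Sharp microscopic propagation bounds for long-range quantum many-body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study lattice bosons in $d$ dimensions with hopping bounded by $|x-y|^{-\al}$, $\al>d$, and arbitrary density-density interactions. We prove an operator inequality that controls all factorial moments of local particle numbers with a single constant. Its light cone has the optimal shape, and for $\al>d+1$ the optimal slope, namely the one-body maximal group velocity. It bounds the leakage across the cone by a term of optimal order. As a consequence, the $p$-th moment bound of Lemm, Rubiliani and Zhang holds if and only if $\al\ge\frac{3d}{2}+2-\frac1{2p}$. The proof uses a one-body observable that is exactly monotone, and requires no induction over scales or moments.
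\end{abstract}
\maketitle

\section{Introduction}

Let $\Lam\subset\R^d$, $d\ge1$, be a finite set of sites, and let $\psi_t$ solve
\begin{equation}\label{SE}
i\partial_t\psi_t=H\psi_t\qquad\text{on the bosonic Fock space }\mathcal F(\ell^2(\Lam)).
\end{equation}
Here $H$ consists of a hopping term that decays like $|x-y|^{-\al}$ and an arbitrary density-density interaction. Write $\br{A}_t=\inn{\psi_t}{A\psi_t}$, and let $N_{B_r}$ count the particles in the ball $B_r$. Lemm, Rubiliani and Zhang \cite[Theorem 2.1]{LRZ23} showed that initial states of density at most $\lambda$ satisfy
\begin{equation}\label{LRZ}
\sup_{0\le t<(R-r)/v}\br{N_{B_r}^p}_t\le\big(1+C(R-r)^{-1}\big)\br{N_{B_R}^p}_0+C\lambda^p .
\end{equation}
Their hypotheses are $\al>\max\{3dp/2+1,2d+1\}$, $R-r>\max\{\delta_0r,1\}$ for a fixed $\delta_0>0$, and $v>\kappa$, where $\kappa$ is the first absolute moment of the hopping matrix. Subsequent work reached $\al>d+1$ \cite{LRZ25,RSK} and then $\al>d$ \cite{EL}, but with estimates that lose a constant factor at the light cone. Such estimates bound the accumulation of bosons. They do not say how many bosons cross the cone.

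In this paper we determine that number. The simplest case of our result is the following. Let $\al>d+1$, let $v$ exceed the one-body maximal group velocity, and suppose that $\br{n_x}_0\le\lambda$ for all $x$. Then, for $R-r\ge1$,
\begin{equation}\label{intro}
\br{N_{B_r}}_t^{1/2}\le\br{N_{B_R}}_0^{1/2}+C\,(\lambda R^d)^{1/2}\,\frac{t}{(R-r)^{\al-d}}\qquad\big(0\le t\le(R-r)/v\big).
\end{equation}
The coefficient of the first term is exactly one. Neither the speed nor, for $r$ comparable to $R-r$, the order of the second term can be improved.

Estimate \eqref{intro} comes from an operator inequality, Theorem \ref{main}, which holds for every $\al>d$, every region, every initial state and all moments at once. Combined with a matching lower bound, it shows that \eqref{LRZ} is true if and only if
\begin{equation}\label{alp}
\al\ge\al_p:=\frac{3d}{2}+2-\frac1{2p}.
\end{equation}
This settles the question, raised in \cite{LRZ23}, of how far the condition on $\al$ can be relaxed. In particular, $\al\ge3d/2+2$ suffices for all $p$.

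\subsection{Organization}
Section \ref{secSetup} contains the assumptions, the results, a comparison with earlier work and an outline of the method. Section \ref{secPrelim} collects the tools. We prove the operator inequality in Section \ref{secMain}, derive its consequences in Section \ref{secMom}, and establish optimality in Section \ref{secOpt}.

\subsection{Notation}
We put $B_h=\{x\in\Lam:|x|\le h\}$. For $X\subset\Lam$, we write $\chi_X$ for its indicator and $d_X(z)$ for the Euclidean distance from $z\in\R^d$ to $X$. Functions on $\Lam$ act on $\ell^2(\Lam)$ by multiplication. Inner products are linear in the second argument. The constants $C,c>0$ may change from line to line. They never depend on $\Lam$, the region, the length scale, the time, the interaction or the state.

\section{Setup and Main Results}\label{secSetup}

Let $\Lam\subset\R^d$ be finite, with $|x-y|\ge1$ for distinct sites. On $\mathcal F(\ell^2(\Lam))$ we consider
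\begin{equation}\label{H}
\boxed{H(t)=\sum_{x,y\in\Lam}J_{xy}(t)\,a_x^*a_y+V(t)}
\end{equation}
where $J(t)$ is a Hermitian matrix and $V(t)$ is any real function of the occupation numbers $n_x=a_x^*a_x$. Both may depend piecewise continuously on $t$. Each $n$-particle sector is invariant and finite-dimensional, so the propagator $U_t$ from time $0$ to time $t$ exists. Operator inequalities are understood on each sector, and $\psi_t=U_t\psi_0$ with $\|\psi_0\|=1$.

\subsection{Assumptions and main result}
We assume that, for some $C_J>0$ and $\al>d$,
\begin{equation}\label{Jcond}
|J_{xy}(t)|\le C_J|x-y|^{-\al}\qquad(x\ne y).
\end{equation}
The \emph{speed at scale} $\eta\in[1,\infty]$ is defined by the matrix norm
\begin{equation}\label{speed}
v_\eta:=\sup_t\sup_{|e|=1}\Big\|\Big(J_{xy}(t)\;e\cdot(x-y)\,\exp\big(-|x-y|^2/\eta^2\big)\Big)_{x,y\in\Lam}\Big\|.
\end{equation}
Thus $v_\infty=\sup_{t,e}\|[J(t),e\cdot x]\|$ is the one-body maximal velocity. By Section \ref{secComm} and Schur's test,
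\begin{equation}\label{vk}
v_\eta\le v_\infty\le\kappa:=\sup_t\sup_x\sum_y|J_{xy}(t)||x-y|.
\end{equation}
The last inequality can be strict. For unit nearest-neighbour hopping on $\Z^d$, one has $v_\infty=2\sqrt d$ and $\kappa=2d$.

Fix $\theta\in(0,1)$ and $T>0$. We consider distances $\eta$ and times $t$ that obey the light cone condition
\begin{equation}\label{LC}
\eta\ge1,\qquad v_\eta t\le\theta\eta,\qquad 0<t\le T\eta^{\min\{1,\al-d\}}.
\end{equation}
For $\al>d+1$ and any $v>v_\infty$, this covers all $0<t\le\eta/v$, with $T=1/v$ and $\theta\ge v_\infty/v$. For $\al=d+1$, Schur's test gives $v_\eta\le C\log(2\eta)$, so \eqref{LC} covers $t\le c\eta/\log(2\eta)$. For $\al<d+1$, it gives $v_\eta\le C\eta^{d+1-\al}$, so \eqref{LC} covers $t\le c\eta^{\al-d}$.

Fix also $\beta\in(d,2\al-d)$. Given a nonempty $X\subset\Lam$, let
\[
\Omega:=\{z\in\R^d:d_X(z)\le\eta\},\qquad X_\eta:=\Omega\cap\Lam,
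\]
and let $|\Omega|$ be the Lebesgue measure of $\Omega$. We define the \emph{leakage amplitude} $\delta$ and the \emph{tail weight} $g$ by
\begin{equation}\label{gdef}
\delta:=\frac{t}{\eta^{\al-d}},\qquad g(y):=\eta^{-d}\int_\Omega\Big(1+\frac{|y-z|}{\eta}\Big)^{-\beta}dz .
\end{equation}
The function $g$ is bounded, and $\sum_{y\in\Lam}g(y)\le C|\Omega|$. Finally, for $w:\Lam\to[0,\infty)$ and integers $p\ge1$, let
\begin{equation}\label{Np}
N^{(p)}_w:=\sum_{x_1,\dots,x_p\in\Lam}w(x_1)\cdots w(x_p)\,a_{x_1}^*\cdots a_{x_p}^*a_{x_p}\cdots a_{x_1},\qquad N_w:=N_w^{(1)}.
\end{equation}
For $w=\chi_X$ we write $N_X$ and $N_X^{(p)}=N_X(N_X-1)\cdots(N_X-p+1)$.

\begin{theorem}[Main result]\label{main}
Let \eqref{Jcond} hold with $\al>d$. There exists $C=C(d,\al,\beta,C_J,\theta,T)$ such that, for all nonempty $X\subset\Lam$, all $(\eta,t)$ satisfying \eqref{LC}, all $\eps>0$ and all integers $p\ge1$,
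\begin{equation}\label{opineq}
U_t^*N_X^{(p)}U_t\le N_W^{(p)},\qquad W:=(1+\eps)\chi_{X_\eta}+C(1+\eps^{-1})\,\delta^2g .
\end{equation}
\end{theorem}

No initial state enters, and $W$ does not depend on $p$. We now specialize to states of bounded density,
\begin{equation}\label{UDB}
\br{n_x^p}_0\le\lambda^p\qquad(x\in\Lam).
\end{equation}
By Minkowski's inequality, \eqref{UDB} is equivalent to the hypothesis of \cite{LRZ23} that $\br{N_Z^p}_0\le(\lambda|Z|)^p$ for all $Z\subset\Lam$. We put
\begin{equation}\label{Edef}
m:=|\Omega|\,\delta^2,\qquad E(\eps):=\frac m\eps+\frac{m^p}{\eps^{2p-1}} .
\end{equation}

\begin{theorem}[Moment bounds]\label{moments}
In the setting of Theorem \ref{main}, assume \eqref{UDB}. Then, with $C$ independent of $p$,
\begin{equation}\label{sqrt}
\br{N_X^{(p)}}_t^{1/(2p)}\le\br{N_{X_\eta}^p}_0^{1/(2p)}+C\sqrt{\lambda m}.
\end{equation}
Moreover, there is $C_p=C_p(d,\al,C_J,\theta,T)$ such that, for all $0<\eps\le1$,
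\begin{align}
\br{N_X^p}_t&\le(1+\eps)\br{N_{X_\eta}^p}_0+C_p\lambda^pE(\eps),\label{upper}\\
\br{N_X^p}_0&\le(1+\eps)\br{N_{X_\eta}^p}_t+C_p\lambda^pE(\eps).\label{lower}
\end{align}
\end{theorem}

For $X=B_r$ and $\eta=R-r$ we have $X_\eta\subset B_R$ and $|\Omega|\le CR^d$, so \eqref{sqrt} contains \eqref{intro}. Because Theorem \ref{main} is uniform in $p$, it also controls the distribution of $N_X$.

\begin{corollary}[Tail bound]\label{tails}
In the setting of Theorem \ref{main}, let $M\ge0$ and $k,G>0$. Let $P$ be the spectral projection onto $\{N_{X_\eta}\le M,\ N_g\le G\}$. Then
\begin{equation}\label{tailb}
\big\|\mathbf 1(N_X\ge M+k)\,U_tP\big\|^2\le\Big(\frac{C\delta^2G\,(M+k)}{k^2}\Big)^k .
\end{equation}
\end{corollary}

For Mott states with at most $\lambda$ particles per site, we may take $G=C\lambda|\Omega|$. The probability of finding $k$ more particles in $X$ than were initially in $X_\eta$ is then at most $(C\lambda m(M+k)/k^2)^k$, whatever the size of the system.

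\subsection{Optimality}
The error $E$ is attained by the standard model
\begin{equation}\label{std}
\Lam\subset\Z^d,\qquad J_{xy}=|x-y|^{-\al}\ \ (x\ne y),\qquad J_{xx}=0,\qquad V=0 .
\end{equation}

\begin{theorem}[Matching lower bound]\label{sharp}
Let $\al>d$, let $p\ge1$ be an integer, and let $\lambda,T,A>0$. There exist $c,\delta_*,\eta_0>0$ with the following property. Suppose that
\[
\eta\ge\eta_0,\qquad 0<t\le T\eta^{\min\{1,\al-d\}},\qquad\delta\le\delta_*,\qquad0\le\eps\le1,
\]
and put $r=A\eta$, $R=r+\eta$. Then, for the model \eqref{std} on a sufficiently large box $\Lam$, there is a coherent state satisfying \eqref{UDB} such that
\begin{equation}\label{sharpb}
\br{N_{B_r}^p}_t\ge(1+\eps)\br{N_{B_R}^p}_0+c\,E(\max\{\eps,\delta\}).
\end{equation}
Here $E$ is formed with $X=B_r$, so that $m$ is comparable to $\eta^d\delta^2$.
\end{theorem}

For $\eps\ge\delta$, this matches \eqref{upper}. For $\eps<\delta$, it matches \eqref{upper} applied with $\eps=\delta$, because $\delta\br{N_{B_R}^p}_0\le C\lambda^p\delta\eta^{dp}\le C\lambda^pE(\delta)$. So, at fixed density and in this geometry, the best additive error is known up to a constant for every prefactor $1+\eps\in[1,2]$.

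\begin{corollary}[Exact threshold]\label{threshold}
Let $p\ge1$ be an integer, let $\delta_0>0$, and let $\al_p$ be as in \eqref{alp}.
\begin{enumerate}
\item If $\al\ge\al_p$ and $v_\infty\le\theta v$, then \eqref{LRZ} holds for all $R-r>\max\{\delta_0r,1\}$ and all states satisfying \eqref{UDB}, with $C=C(d,\al,C_J,\theta,v,\delta_0,p)$.
\item If $d+1<\al<\al_p$, then this statement is false for the model \eqref{std}, for every choice of $v$ and $C$. Hence it is false in the class \eqref{Jcond} for every $\al<\al_p$.
\end{enumerate}
\end{corollary}

Note that $\al_p\le\max\{3dp/2+1,2d+1\}$, with equality only for $d=p=1$. Even in that case the endpoint is new. The remaining hypotheses of Theorem \ref{main} are also needed.

\begin{proposition}\label{hyp}
Let $\Lam$ range over boxes in $\Z^d$, and let $V=0$.
\begin{enumerate}
\item Let $J$ be any translation-invariant, time-independent hopping satisfying \eqref{Jcond} with $\al>d+1$. Let $\omega$ be its dispersion relation and $v_{\max}=\max|\nabla\omega|$. Then $v_\infty\le v_{\max}$. If $0<v<v_{\max}$, no uniform constant makes \eqref{opineq} true for $t=\eta/v$.
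\item For $\al=d+1$, there is a hopping that carries a particle over a distance $\eta$ in time $O(\eta/\log\eta)$, with probability tending to one as $\eta\to\infty$.
\item Theorem \ref{main} is false for $\beta\ge2\al-d$. For $\al\le d$, the quantity $\br{n_0}_t$ can be unbounded in $\Lam$ at fixed $t$ and fixed density.
\end{enumerate}
\end{proposition}

\subsection{Literature review and discussion}
For short-range hopping, particle propagation bounds go back to \cite{SHOE}, and all moments were treated in \cite{KVS}. For long-range hopping, the first bounds \cite{FLS1,FLS2} either concerned macroscopic fractions of the particles or had errors proportional to the total particle number. The light cone $t\sim\eta^{\min\{1,\al-d\}}$, $\al\ne d+1$, is known to be the correct one for free particles \cite{Tran} and for macroscopic transport \cite{VKS}. Table \ref{tab} lists the thermodynamically stable bounds.

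\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Ref.&Exponent&Speed&Bound on $\br{N_{B_r}^p}_t$, with $\eta=R-r$\\
\hline
\cite{LRZ23}&$\al>\max\{\frac{3dp}2+1,2d+1\}$&$v>\kappa$&$(1+C/\eta)\br{N_{B_R}^p}_0+C\lambda^p$\\
\cite{LRZ25}&$\al>d+1$&$v>12\kappa$&$\exp(CR^{-d}+vt/\eta)\br{N_{B_R}^p}_0$\\
\cite{RSK}&$\al>d+1$&--&$CR^{dp}$\\
\cite{EL}&$\al>d$&--&weighted moments, up to a factor\\
\hline
this paper&$\al>d$&$v>v_\infty$ if $\al>d+1$&$(1+\eps)\br{N_{B_R}^p}_0+C\lambda^pE(\eps)$\\
\hline
\end{tabular}
\medskip
\caption{Microscopic bounds for long-range hopping and bounded density. The bound of \cite{LRZ25} also requires a lower bound on the density.}\label{tab}
\end{table}

We comment on the closest results.
\begin{enumerate}
\item[(i)] The lower density bound of \cite{LRZ25} includes $\br{N_{B_R}^p}_0\ge(\lambda_1R^d)^p$. Under this assumption, \eqref{upper} with $\eps=\min\{\delta,1\}$ gives
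\[
\br{N_{B_r}^p}_t\le\big(1+Ct\eta^{d-\al}\big)\br{N_{B_R}^p}_0 .
\]
For $\al>d+1$ and $t=\eta/v$, our prefactor tends to $1$ as $\eta\to\infty$, while that of \cite{LRZ25} tends to Euler's number.
\item[(ii)] Elgart and Lemm \cite{EL} were the first to treat local moments for $d<\al<d+1$. They, and also Rubiliani, Shang and Kuwahara \cite{RSK}, use weighted number operators for which the differential inequality closes. Our Proposition \ref{slow} is a version of that idea, and we do not claim its consequence $\br{N_{B_r}^p}_t\le CR^{dp}$ as new. Our description of \cite{EL} rests on the finite-range estimates in its Section 3 and on the summary of the long-range extension in its introduction.
\item[(iii)] Li and Lemm \cite{LL}, extending \cite{FLSZ}, bound the amplitude for moving $\xi N$ out of $N$ particles over a distance $\eta$ by $(C_\xi t/\eta^{\min\{1,\al-d\}})^{\xi N/2}$, with a logarithmic correction at $\al=d+1$. Under \eqref{LC}, Corollary \ref{tails} with $k=\xi N$, $M+k\le N$ and $G=CN$ gives $(Ct/(\xi\eta^{\al-d}))^{\xi N}$. This doubles the exponent, and it improves the base when $\al>d+1$. Proposition \ref{hyp}(2) shows that the logarithm in their light cone is necessary.
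\item[(iv)] For one particle with an analytic dispersion relation, exponential tail bounds governed by the group velocity are proved in \cite{CJWW,SW}.
\end{enumerate}

\subsection{Proof strategy and key challenges}
We work within the method of adiabatic spacetime localization observables (ASTLOs) of \cite{FLS1,FLS2}, which has its roots in one-body propagation estimates; see \cite{APSS} and the references there. We construct a function $W_\tau\ge0$ with $W_t\ge\chi_X$ and $\partial_\tau W_\tau+i[J,W_\tau]\le0$. Since this matrix inequality has no remainder, it passes to tensor powers, and hence to all normal-ordered moments.

The function $W_\tau$ is the sum of a moving front and a small multiple of the tail weight. The front has a logistic profile, as is familiar from monotonicity formulas for dispersive equations (compare \cite{MM}). Its commutator with the hopping factorizes exactly. Averaging over Gaussians, as in the anti-Wick proof of the sharp G\aa rding inequality, then yields the speed $v_\eta$ for regions of any shape. We separate short from long hops, as in \cite{FF,Tran}, and choose the steepness of the front to be logarithmic in $1/\delta$, much like the tilting parameter in \cite{LL}.

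The main difficulty is to get $\delta^2$ rather than $\delta$ from the long hops. We bound their contribution by the geometric mean of the front and the tail weight, instead of their sum. The front can absorb its share at the cost of a factor $1+\eps$, which leaves only $\delta^2/\eps$ for the tail. The size $\delta$ is that of a single coherent hop between two balls of radius $\eta$, a mechanism identified in \cite{Tran}. It also produces our lower bound.

\subsection{Future directions}
Theorem \ref{sharp} concerns regions whose radius is comparable to $\eta$. We do not claim that the volume factor $|\Omega|$ is optimal in other geometries. It would also be interesting to see whether Corollary \ref{tails} sharpens the particle truncations behind the Lieb--Robinson bounds of \cite{LRZ25,RSK}.

\section{Preliminaries}\label{secPrelim}

Throughout, $\eta\ge1$ and $\rho(z):=1+|z|/\eta$. Given a cutoff length $\ell$, we write $J=J^\le+J^>$, where $J^\le$ keeps the entries with $|x-y|\le\ell$. All estimates on $J$ are uniform in time.

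\subsection{Lattice sums}
The open balls of radius $1/2$ around the sites are disjoint. Comparison with an integral therefore gives, for $\gamma>d$ and $z\in\R^d$,
\begin{equation}\label{sum1}
\sum_{y\in\Lam}\rho(y-z)^{-\gamma}\le C\eta^d .
\end{equation}
Let $s:=\min\{\al-d,3/2\}$. Since $0<s<2$, summing over dyadic shells gives
\begin{equation}\label{sum2}
\sum_{y\ne x}|x-y|^{-\al}\min\Big\{1,\frac{|x-y|^2}{\eta^2}\Big\}\le C\sum_{j\ge0}2^{-js}\min\Big\{1,\frac{4^j}{\eta^2}\Big\}\le C\eta^{-s}.
\end{equation}
Put $\zeta:=t\eta^{-s}$. If $t\le T\eta^{\min\{1,\al-d\}}$, then for some $q=q(\al,d)\in(0,1]$,
\begin{equation}\label{zeta}
\delta\le\zeta\le T,\qquad\zeta\le C\delta^q .
\end{equation}
Indeed, $\zeta=\delta$ if $\al\le d+3/2$. Otherwise $\zeta=(t/\eta)^{1-q}\delta^q$ with $q=1/(2(\al-d-1))$.

\subsection{Short hops}\label{secComm}
Let $\gamma_\ell(z)=(2\pi\ell^2)^{-d/2}\exp(-|z|^2/2\ell^2)$ and $\pi_z(x)=\gamma_\ell(x-z)^{1/2}$. With $\bar x=(x+y)/2$, we have
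\begin{equation}\label{gauss}
\pi_z(x)\pi_z(y)=\gamma_\ell(\bar x-z)\exp\big(-|x-y|^2/8\ell^2\big).
\end{equation}
Since $\int\|\pi_zu\|^2dz=\|u\|^2$, the Cauchy--Schwarz inequality shows that any measurable family of matrices $A_z$ satisfies
\begin{equation}\label{avg}
\Big\|\int\pi_zA_z\pi_z\,dz\Big\|\le\sup_z\|A_z\|.
\end{equation}
The choice $A_z=[e\cdot x,J]$ and $8\ell^2=\eta^2$ proves the first inequality in \eqref{vk}.

\begin{lemma}\label{short}
Let $F:\R^d\to\R$ be $1$-Lipschitz. Let $0<\sigma\le1$, $\ell=\sigma\eta$ and $f=F*\gamma_\ell$. Then $|f-F|\le\sqrt d\,\ell$. For every $\mu>0$, the matrix
\[
S_{xy}:=J^\le_{xy}\,\frac2\mu\sinh\Big(\frac\mu2\big(f(x)-f(y)\big)\Big)
\]
satisfies $\|S\|\le v_\eta+C_\sigma\exp(\mu\ell)\,\eta^{1-s}$.
\end{lemma}

\begin{proof}
The first claim follows from $\int|z|\gamma_\ell(z)dz\le\sqrt d\,\ell$. We also have $|\nabla F|\le1$ almost everywhere, and so $|\nabla f|\le1$ and $|\nabla^2f|\le C/\ell$.

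Write $h=|x-y|$. The matrix $A_z$ with entries $J_{xy}\nabla F(z)\cdot(x-y)\exp(-h^2/\eta^2)$ has norm at most $v_\eta$. By \eqref{gauss} and \eqref{avg}, the same bound holds for
\[
\tilde S_{xy}:=J_{xy}\,\nabla f(\bar x)\cdot(x-y)\,\exp\big(-h^2/\eta^2-h^2/8\ell^2\big).
\]

We compare $S$ with $\tilde S$. Let $h\le\ell$ and $\Delta=f(x)-f(y)$, so that $|\Delta|\le h$. By convexity of $\cosh-1$,
\[
\Big|\frac2\mu\sinh\frac{\mu\Delta}2-\Delta\Big|\le h\Big(\cosh\frac{\mu h}2-1\Big)\le\frac{h^2}\ell\exp(\mu\ell).
\]
Further, $|\Delta-\nabla f(\bar x)\cdot(x-y)|\le Ch^2/\ell$, and the Gaussian factor in $\tilde S_{xy}$ differs from $1$ by at most $2h/\ell$. If instead $h>\ell$, then $S_{xy}=0$ and $|\tilde S_{xy}|\le C\ell|J_{xy}|$. In both cases,
\[
|S_{xy}-\tilde S_{xy}|\le C_\sigma\exp(\mu\ell)\,\eta\,|J_{xy}|\min\{1,h^2/\eta^2\}.
\]
Schur's test and \eqref{sum2} complete the proof.
\end{proof}

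\subsection{The tail weight and long hops}

\begin{lemma}\label{long}
The function $\log g$ is $(\beta/\eta)$-Lipschitz on $\R^d$, and
\begin{equation}\label{gprop}
c\,(1+d_X/\eta)^{-\beta}\le g\le C,\qquad\sum_{y\in\Lam}g(y)\le C|\Omega|.
\end{equation}
If $\ell=\sigma\eta$ and $0\le w\le C'g$ on $\Lam$, then for all $u\in\ell^2(\Lam)$,
\begin{equation}\label{longb}
\big|\inn u{[J^>,w]u}\big|\le C_{\sigma,C'}\,\eta^{d-\al}\inn u{wu}^{1/2}\inn u{gu}^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
1. The Lipschitz bound follows from $\rho(y-z)\le\rho(y'-z)\rho(y-y')$. For the lower bound on $g(y)$, restrict the integral in \eqref{gdef} to the ball of radius $\eta$ around a point of $X$ nearest to $y$. The upper bounds follow from $\beta>d$ and \eqref{sum1}.

2. One of $\rho(x-y)$ and $\rho(x-z)$ is at least $\rho(y-z)/2$. Hence \eqref{sum1} gives
\[
\sum_{x\in\Lam}\rho(x-y)^{-\beta}\rho(x-z)^{-\beta}\le C\eta^d\rho(y-z)^{-\beta}.
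\]
Integrating over $z\in\Omega$, we obtain
\begin{equation}\label{conv}
\sum_{x\in\Lam}g(x)\rho(x-y)^{-\beta}\le C\eta^dg(y).
\end{equation}

3. We have $|J^>_{xy}|\le C_\sigma\eta^{-\al}\rho(x-y)^{-\al}$. Since $2\al-\beta>d$, Cauchy--Schwarz and \eqref{sum1} give
\begin{align*}
|(J^>u)(x)|^2&\le C_\sigma\eta^{-2\al}\Big(\sum_y\rho(x-y)^{\beta-2\al}\Big)\sum_y\rho(x-y)^{-\beta}|u(y)|^2\\
&\le C_\sigma\eta^{d-2\al}\sum_y\rho(x-y)^{-\beta}|u(y)|^2 .
\end{align*}
We multiply by $g(x)$, sum over $x$ and use \eqref{conv}. This yields $\|g^{1/2}J^>u\|\le C_\sigma\eta^{d-\al}\|g^{1/2}u\|$. As the left side of \eqref{longb} is at most $2\|w^{1/2}u\|\,\|w^{1/2}J^>u\|$, the claim follows.
\end{proof}

\subsection{Normal-ordered ASTLOs}
Regard the $n$-particle sector as a subspace of $\ell^2(\Lam^n)$. There, $N_w^{(p)}$ is multiplication by
\begin{equation}\label{mult}
\sum_{i_1,\dots,i_p\text{ distinct}}w(x_{i_1})\cdots w(x_{i_p}).
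\end{equation}
In particular, $N_w^{(p)}$ is monotone in $w\ge0$, and $0\le N_w^{(p)}\le N_w^p$. For a family $W_\tau$ of functions on $\Lam$, the one-body Heisenberg derivative is
\[
DW_\tau:=\partial_\tau W_\tau+i[J(\tau),W_\tau].
\]

\begin{lemma}\label{lift}
Let $W_\tau\ge0$ be $C^1$ in $\tau\in[0,t]$, and suppose that $DW_\tau\le0$ on $\ell^2(\Lam)$. Then $U_t^*N^{(p)}_{W_t}U_t\le N^{(p)}_{W_0}$ for all $p\ge1$.
\end{lemma}

\begin{proof}
On the $n$-particle sector, $H=\sum_{i=1}^nJ_i+V$, where $J_i$ acts on the $i$-th variable. The interaction $V$ is a multiplication operator, so it commutes with \eqref{mult}. By the Leibniz rule, applying $\partial_\tau+i[\sum_iJ_i,\cdot\,]$ to one summand of \eqref{mult} with $w=W_\tau$ gives $p$ tensor products. Each has one factor $DW_\tau\le0$, and its other factors are $W_\tau\ge0$ or the identity. Hence $\partial_\tau(U_\tau^*N^{(p)}_{W_\tau}U_\tau)\le0$.
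\end{proof}

\section{Proof of Theorem \ref{main}}\label{secMain}

We fix $X$ and $(\eta,t)$ satisfying \eqref{LC}. All constants depend only on $d,\al,\beta,C_J,\theta,T$. The first ingredient says that the tail weight changes by a bounded factor up to time $t$.

\begin{proposition}\label{slow}
There exist a constant $K$ and a function $\tilde g$ with $cg\le\tilde g\le Cg$ such that $i[J(\tau),\tilde g]\le Kt^{-1}\tilde g$ for all $\tau$.
\end{proposition}

The second ingredient is the moving front.

\begin{proposition}\label{front}
There is $\delta_1\in(0,1)$ such that the following holds if $\delta\le\delta_1$. There are functions $w_\tau\ge0$, smooth in $\tau\in[0,t]$, with
\begin{equation}\label{geom}
w_t\ge(1-\delta^2)\chi_X,\qquad w_\tau\le\chi_{X_\eta}+C\delta^2g,
\end{equation}
and, for every $\eps>0$,
\begin{equation}\label{Dw}
Dw_\tau\le\frac1t\Big(\frac\eps2\,w_\tau+\frac{C\delta^2}\eps\,g\Big).
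\end{equation}
\end{proposition}

These are proved in Sections \ref{secSlow} and \ref{secFront}.

\begin{proof}[Proof of Theorem \ref{main}]
The case $\eps>1$ follows from the case $\eps=1$, so let $\eps\le1$. By Lemma \ref{lift} and monotonicity in the weight, it suffices to find $W_\tau\ge0$ with
\begin{equation}\label{goal}
DW_\tau\le0,\qquad W_t\ge\chi_X,\qquad W_0\le(1+\eps)\chi_{X_\eta}+C\eps^{-1}\delta^2g .
\end{equation}
Note that $\tilde g\ge c\chi_X$ by \eqref{gprop}. Let $C_0$ be a large constant.

1. If $\delta>\delta_1$, take $W_\tau=C_0\exp(K(t-\tau)/t)\,\tilde g$. Then $DW_\tau\le0$ by Proposition \ref{slow}, and $W_t\ge\chi_X$. Also $W_0\le Cg\le C\delta_1^{-2}\delta^2g$.

2. If $\delta\le\delta_1$, take
\[
W_\tau=\exp\Big(\frac{\eps(t-\tau)}{2t}\Big)w_\tau+\frac{C_0\delta^2}\eps\exp\Big(\frac{(K+1)(t-\tau)}t\Big)\tilde g .
\]
The derivative of the first exponential cancels the first term of \eqref{Dw}. Together with Proposition \ref{slow}, this gives
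\[
DW_\tau\le\frac{\delta^2}{\eps t}\,(Cg-C_0\tilde g),
\]
which is nonpositive for large $C_0$. By \eqref{geom}, $W_t\ge(1-\delta^2+cC_0\delta^2)\chi_X\ge\chi_X$. The bound on $W_0$ follows from \eqref{geom} and $\exp(\eps/2)\le1+\eps$.
\end{proof}

\subsection{Proof of Proposition \ref{slow}}\label{secSlow}
We apply Lemma \ref{short} with $\sigma=1$, $\mu=\beta/\eta$ and $F=\mu^{-1}\log g$, which is $1$-Lipschitz by Lemma \ref{long}. Put $\tilde g=\exp(\mu f)$. Then $|\log\tilde g-\log g|\le\beta\sqrt d$, so $\tilde g$ is comparable to $g$. Since
\[
\tilde g(x)-\tilde g(y)=2\sinh\Big(\frac\mu2\big(f(x)-f(y)\big)\Big)\sqrt{\tilde g(x)\tilde g(y)},
\]
we have $[J^\le,\tilde g]=-\mu\,\tilde g^{1/2}S\tilde g^{1/2}$. Using Lemma \ref{short} for this term and \eqref{longb} for $[J^>,\tilde g]$, we get
\[
i[J,\tilde g]\le C\big(v_\eta/\eta+\eta^{-s}+\eta^{d-\al}\big)\tilde g .
\]
By \eqref{LC} and \eqref{zeta}, the bracket is at most $(\theta+2T)/t$.\qed

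\subsection{Proof of Proposition \ref{front}}\label{secFront}
1. With $q$ from \eqref{zeta}, set
\[
b=\frac{1-\theta}5,\qquad\sigma=\min\Big\{\frac b{\sqrt d},\frac{bq}4\Big\},\qquad\ell=\sigma\eta,\qquad\mu=\frac{2\log(1/\delta)}{b\eta}.
\]
Let $\delta\le1/2$. Then $\mu\eta\ge1$, $\exp(-\mu b\eta)=\delta^2$ and $\exp(\mu\ell)\le\delta^{-q/2}$. Apply Lemma \ref{short} to $F=d_X$. We obtain $|f-d_X|\le b\eta$ and, by \eqref{LC} and \eqref{zeta},
\[
t\|S\|\le\theta\eta+C\delta^{-q/2}\zeta\eta\le(\theta+C\delta^{q/2})\eta .
\]
We choose $\delta_1\le1/2$ so small that $\delta\le\delta_1$ implies
\begin{equation}\label{Sb}
\|S\|\le(\theta+b)\eta/t .
\end{equation}
With $\Theta(\xi)=1/(1+\exp(-\xi))$, define
\[
w_\tau(x)=\Theta(\xi_\tau(x)),\qquad\xi_\tau(x)=\mu\Big((1-2b)\eta-(\theta+b)\frac{\eta\tau}t-f(x)\Big).
\]

2. We verify \eqref{geom}. For $x\in X$, we have $\xi_t(x)=\mu(2b\eta-f(x))\ge\mu b\eta$, and so $w_t(x)\ge1-\delta^2$. For $d_X(x)>\eta$, we have $\xi_\tau(x)\le-\mu b\eta-\mu(d_X(x)-\eta)$, and so
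\[
w_\tau(x)\le\delta^2\exp\big(1-d_X(x)/\eta\big)\le C\delta^2g(x)
\]
by \eqref{gprop}. On $X_\eta$ we use $w_\tau\le1$. This proves \eqref{geom}. Since $g\ge c$ on $X_\eta$, it also follows that $w_\tau\le Cg$.

3. We turn to the short hops. We have $\Theta(\xi)=\frac12(1+\tanh(\xi/2))$ and $\Theta'(\xi)=\frac14\cosh^{-2}(\xi/2)$. The subtraction formula for $\tanh$ therefore reads
\[
\Theta(\xi)-\Theta(\xi')=2\sinh\Big(\frac{\xi-\xi'}2\Big)\sqrt{\Theta'(\xi)\Theta'(\xi')}.
\]
With $h_\tau=\Theta'(\xi_\tau)^{1/2}$, this says that $[J^\le,w_\tau]=\mu\,h_\tau Sh_\tau$. The matrix $iS$ is Hermitian, so \eqref{Sb} gives
\[
\partial_\tau w_\tau+i[J^\le,w_\tau]=\mu\,h_\tau\Big(iS-\frac{(\theta+b)\eta}t\Big)h_\tau\le0 .
\]

4. Only the long hops remain. Since $\eta^{d-\al}=\delta/t$, Step 3 and \eqref{longb} give
\[
\inn u{(Dw_\tau)u}\le\frac{C\delta}t\inn u{w_\tau u}^{1/2}\inn u{gu}^{1/2}.
\]
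Young's inequality yields \eqref{Dw}.\qed

\section{Proof of Theorem \ref{moments} and Corollary \ref{tails}}\label{secMom}

\subsection{Proof of Theorem \ref{moments}}
Fix $\beta=\al$, and write $\mathcal N=N_{X_\eta}$. All observables below are functions of the occupation numbers, so they may be treated as random variables.

1. For integers $1\le j\le p$ we have $n_x^j\le n_x^p$. Minkowski's inequality, \eqref{gprop} and \eqref{UDB} thus give
\begin{equation}\label{Ng}
\br{N_g^j}_0\le(C|\Omega|)^j\lambda^p\qquad(1\le j\le p),
\end{equation}
with $C$ independent of $p$. By \eqref{opineq}, the bound $N_W^{(p)}\le N_W^p$ and Minkowski's inequality again,
\[
\br{N_X^{(p)}}_t^{1/p}\le(1+\eps)\br{\mathcal N^p}_0^{1/p}+C(1+\eps^{-1})\lambda m .
\]
Taking the infimum over $\eps>0$ proves \eqref{sqrt}.

2. From now on, constants may depend on $p$. Let $0<\eps\le1$ and $Y=\eps^{-2}\delta^2N_g$. Insert $W\le(1+\eps)\chi_{X_\eta}+C\eps^{-1}\delta^2g$ into \eqref{mult} and expand the product. In each term that contains $g$, drop the requirement that the indices be distinct. For $1\le j\le p$, this gives
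\[
N_W^{(j)}\le(1+\eps)^jN_{X_\eta}^{(j)}+C\sum_{i=1}^j\mathcal N^{j-i}(\eps Y)^i .
\]
Since $\mathcal N$ takes integer values,
\[
\mathcal N^{j-i}(\eps Y)^i\le\eps(\mathcal N^j+Y^j)\le\eps(\mathcal N^p+Y+Y^p).
\]
Now $N_Z^p=\sum_{j=1}^p\stir pjN_Z^{(j)}$ for every set $Z$, where the Stirling numbers $\stir pj$ are positive integers. Summing \eqref{opineq} with these coefficients yields
\[
U_t^*N_X^pU_t\le(1+C\eps)\mathcal N^p+C\eps(Y+Y^p).
\]
After replacing $\eps$ by $\eps/C$, we arrive at
\begin{equation}\label{rawop}
U_t^*N_X^pU_t\le(1+\eps)N_{X_\eta}^p+C\Big(\frac{\delta^2}\eps N_g+\frac{\delta^{2p}}{\eps^{2p-1}}N_g^p\Big).
\end{equation}
Together with \eqref{Ng}, this proves \eqref{upper}.

3. The operator $U_t^*$ is the time-$t$ propagator of $\tau\mapsto-H(t-\tau)$, which satisfies the same hypotheses. So \eqref{rawop} holds with $U_t$ and $U_t^*$ exchanged. Its expectation in $\psi_t$ gives \eqref{lower}, provided that $\br{N_g^j}_t\le C|\Omega|^j\lambda^p$ for $j\le p$.

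To check this, apply Lemma \ref{lift} to $\exp(K(t-\tau)/t)\tilde g$. We get $\br{N_g^{(i)}}_t\le C\br{N_g^i}_0$ for $i\le p$. Grouping coinciding indices and using $g\le C$, we also have $N_g^j\le C\sum_{i=1}^jN_g^{(i)}$. The required bound now follows from \eqref{Ng} and $|\Omega|\ge c$.\qed

\subsection{Proof of Corollary \ref{tails}}
Let $z>0$. By \eqref{mult}, the operator $1+\sum_{p\ge1}z^pN_w^{(p)}/p!$ acts on the $n$-particle sector as multiplication by $\prod_{i=1}^n(1+zw(x_i))$. For $w=\chi_X$ it equals $(1+z)^{N_X}$. For $W$ as in \eqref{opineq} and $\eps\le1$, we have
\[
1+zW\le\big((1+z)\exp\eps\big)^{\chi_{X_\eta}}\exp\big(C_1z\eps^{-1}\delta^2g\big)
\]
with a constant $C_1$. Summing \eqref{opineq} over $p$ therefore gives
\[
PU_t^*(1+z)^{N_X}U_tP\le(1+z)^M\exp\big(\eps M+C_1z\eps^{-1}\delta^2G\big).
\]
Since $\mathbf 1(N_X\ge M+k)\le(1+z)^{N_X-M-k}$, the left side of \eqref{tailb} is at most
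\[
z^{-k}\exp\big(\eps M+C_1z\eps^{-1}\delta^2G\big).
\]
Choose $\eps=k/(M+k)$ and $z=k\eps/(C_1\delta^2G)$. The exponent is then at most $2k$, and \eqref{tailb} follows.\qed

\section{Proofs of optimality}\label{secOpt}

In this section $V=0$, and $J$ is a bounded operator on $\ell^2(\Z^d)$. Its restriction $J_\Lam$ to a box converges strongly to $J$ as $\Lam\uparrow\Z^d$. Hence $\exp(-itJ_\Lam)\to\exp(-itJ)$ strongly for each $t$, and we may compute on $\Z^d$.

In the coherent state with one-body vector $\Phi$, the variable $N_Z$ is Poisson distributed with mean $\|\chi_Z\Phi\|^2$. Thus
\begin{equation}\label{poisson}
\br{N_Z^p}=\sum_{j=1}^p\stir pj\|\chi_Z\Phi\|^{2j}.
\end{equation}
The state remains coherent under the dynamics, with vector $\exp(-itJ_\Lam)\Phi$.

By a \emph{bump at scale $\eta$} we mean the $\ell^2$-normalized restriction $\varphi$ to $\Z^d$ of $h(\cdot/\eta)$, where $h\in C_c^\infty(\R^d)$ is fixed, nonnegative and nonzero. For large $\eta$ and every $\nu\ge0$,
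\begin{equation}\label{bump}
\|\varphi\|_\infty\le C\eta^{-d/2},\qquad\sum_x\varphi(x)\ge c\eta^{d/2},\qquad\big\||k|^\nu\hat\varphi\big\|_{L^2([-\pi,\pi]^d)}\le C_\nu\eta^{-\nu}.
\end{equation}
For even integers $\nu$, the last bound follows by applying powers of the discrete Laplacian. For other $\nu$, it follows by H\"older's inequality.

\subsection{Proof of Theorem \ref{sharp}}
1. Let $L=\sum_{z\ne0}|z|^{-\al}-J$, so that $\exp(-itJ)$ equals $\exp(itL)$ up to a phase. The symbol of $L$ is $\sum_{z\ne0}|z|^{-\al}(1-\cos k\cdot z)$. By \eqref{sum2}, it lies between $0$ and $C|k|^s$.

Let $\varphi_1,\varphi_2$ be bumps at scale $\eta$, supported in $\{|x|<r/2\}$ and $\{|x|>R\}$ respectively. Put $\varphi_{i,t}=\exp(itL)\varphi_i$. By \eqref{bump},
\begin{equation}\label{Lj}
\|L^j\varphi_i\|\le C_j\eta^{-js},\qquad\|\varphi_{2,t}-\varphi_2\|\le C\zeta .
\end{equation}

2. Let $Q=1-\chi_{B_r}$. We claim that, for $\delta\le1$,
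\begin{equation}\label{born}
\|Q\varphi_{1,t}-itQL\varphi_1\|\le C\delta\zeta,\qquad\|Q\varphi_{1,t}\|\le C\delta .
\end{equation}
Fix an integer $n\ge2$ with $(n-1)q\ge1$. Write $L=L_\le+L_>$ by splitting the sum in the symbol at $|z|=r/(2n)$. Both symbols are nonnegative, and $\|L_>\|\le C\eta^{d-\al}$. For $j\le n$, the supports give $QL_\le^j\varphi_1=0$. The symbols satisfy $0\le L^j-L_\le^j\le jL_>L^{j-1}$. Hence, by \eqref{Lj},
\[
t^j\|QL^j\varphi_1\|\le C\delta\zeta^{j-1}\qquad(1\le j\le n).
\]
Expand $\exp(itL)\varphi_1$ to order $n-1$. The remainder has norm at most $t^n\|L^n\varphi_1\|\le C\zeta^n$, and $\zeta^{n-1}\le C\delta$ by \eqref{zeta}. Since $\zeta\le T$, this proves \eqref{born}.

3. Let $I=\inn{Q\varphi_{1,t}}{\varphi_{2,t}}$. By \eqref{Lj}, \eqref{born} and $Q\varphi_2=\varphi_2$,
\[
|I|\ge t\sum_{x,y}|x-y|^{-\al}\varphi_1(x)\varphi_2(y)-C\delta\zeta .
\]
The first term is at least $c\delta$ by \eqref{bump}. In view of \eqref{zeta}, there is therefore $c_1\in(0,1]$ such that $|I|\ge3c_1\delta$ whenever $\delta_*$ is small enough.

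4. Put $\eps_1=\max\{\eps,\delta\}$ and $\Phi=z_1\varphi_1+z_2\varphi_2$, where
\[
|z_2|^2=c_2\eta^d,\qquad-z_2I\ge0,\qquad z_1=c_1|z_2|\delta/\eps_1\le|z_2|.
\]
Then $\|\Phi\|_\infty^2\le Cc_2$. By \eqref{poisson}, the coherent state satisfies \eqref{UDB} if $c_2=c_2(\lambda,p)$ is small. We test against the vector $(1-Q)\varphi_{1,t}$, whose norm is at most one. Since $\inn{\varphi_{1,t}}{\varphi_{2,t}}=0$, we get
\begin{align*}
\|\chi_{B_r}\exp(itL)\Phi\|&\ge z_1\big(1-\|Q\varphi_{1,t}\|^2\big)-z_2I\\
&\ge z_1-C|z_2|\delta^2+3c_1|z_2|\delta\ \ge\ z_1+2c_1|z_2|\delta,
\end{align*}
after decreasing $\delta_*$ if necessary. On a large box we thus have
\[
\|\chi_{B_r}\exp(-itJ_\Lam)\Phi\|\ge(1+\eps_1)z_1,\qquad\|\chi_{B_R}\Phi\|=z_1 .
\]
Now $(1+\eps_1)^{2j}-(1+\eps)\ge\eps_1$ for $j\ge1$, so \eqref{poisson} gives
\[
\br{N_{B_r}^p}_t-(1+\eps)\br{N_{B_R}^p}_0\ge\eps_1\max\{z_1^2,z_1^{2p}\}.
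\]
Since $z_1^2\ge cm/\eps_1^2$, the right side is at least $cE(\eps_1)$.\qed

\subsection{Proof of Corollary \ref{threshold}}
Let $\eta=R-r$, and note that $\al_p>d+1$.

1. Let $\al\ge\al_p$. We may assume that $B_r\ne\emptyset$ and $t>0$. Condition \eqref{LC} holds with $T=1/v$, and $R\le(1+\delta_0^{-1})\eta$. Hence, for $X=B_r$,
\[
m\le C\eta^{3d+2-2\al}\le C\eta^{-2+1/p}.
\]
It follows that $E(1/\eta)=m\eta+m^p\eta^{2p-1}\le C$. So \eqref{upper} with $\eps=1/\eta$ gives \eqref{LRZ}.

2. Let $d+1<\al<\al_p$, and suppose that \eqref{LRZ} holds for the model \eqref{std} with some $v$ and $C$. Apply Theorem \ref{sharp} with $\lambda=1$, $A<1/\delta_0$, $t=\eta/(2v)$ and $\eps=C/\eta$. This is permitted for large $\eta$, because $\delta=\eta^{d+1-\al}/(2v)\to0$. We conclude that $E(\max\{\eps,\delta\})$ is bounded as $\eta\to\infty$. However,
\[
E(\max\{\eps,\delta\})\ge m^p\min\{\eps^{1-2p},\delta^{1-2p}\}\ge c\min\big\{\eta^{2p(\al_p-\al)},\ \eta^{dp+d+1-\al}\big\}.
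\]
Both exponents are positive, since $\al<\al_p\le dp+d+1$. This is a contradiction. Finally, a hopping that satisfies \eqref{Jcond} for one exponent also satisfies it for every smaller one.\qed

\subsection{Proof of Proposition \ref{hyp}}
1. On $\Z^d$, the operator $i[J,e\cdot x]$ has the continuous symbol $e\cdot\nabla\omega$. Compressing it to $\Lam$ gives $v_\infty\le v_{\max}$.

Let $v<v'<v_{\max}$. Choose a direction $e$ and a unit vector $\varphi$ such that $\hat\varphi$ is smooth and supported where $|e\cdot\nabla\omega-v_{\max}|\le(v_{\max}-v')/4$. Conjugation by the dynamics turns $e\cdot x$ into $e\cdot x+t\,e\cdot\nabla\omega$. Therefore, for large $t$,
\[
\big\|(e\cdot x/t-v_{\max})\exp(-itJ)\varphi\big\|\le(v_{\max}-v')/2 .
\]
By Chebyshev's inequality, a single particle started in $\varphi$ lies in $X=\{e\cdot x\ge v't\}$ at time $t$ with probability at least $3/4$. For $\eta=vt$, on the other hand, $X_\eta\subset\{e\cdot x\ge(v'-v)t\}$ and $\delta\to0$ as $t\to\infty$. So $\inn\varphi{W\varphi}\to0$, which contradicts \eqref{opineq} on large boxes.

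2. Let $J_{xy}=i\sgn(x_1-y_1)|x-y|^{-d-1}$ for $x\ne y$. Its symbol is
\[
\omega(k)=\sum_{z\ne0}\sgn(z_1)|z|^{-d-1}\sin(k\cdot z).
\]
Let $\eta$ be a large integer, and put $b=\sum_{0<|z|\le\eta}|z_1||z|^{-d-1}\ge c\log\eta$. Splitting the sum at $|z|=\eta$ and using reflection symmetry, we find
\[
|\omega(k)-bk_1|\le C\big(\eta|k|^2+\eta^{-1}\big).
\]
Let $\varphi$ be a bump at scale $\eta$ supported in $\{|x|<\eta\}$, and let $t=3\eta/b$. The multiplier $\exp(-itbk_1)$ is the translation by $3\eta$ in the first coordinate. By \eqref{bump}, the vector $\exp(-itJ)\varphi$ differs from this translate of $\varphi$ by at most $Ct/\eta\le C/\log\eta$ in norm.

3. Let $J_{0y}=J_{y0}=|y|^{-\al}$ for $y\ne0$, with all other entries zero, where $\al\ge d$. Put $\phi=\exp(itJ_\Lam)\chi_{\{0\}}$ and $\omega_\Lam^2=\sum_{y\in\Lam\setminus\{0\}}|y|^{-2\al}$, which is bounded uniformly in $\Lam$. For small fixed $t$ and $y\ne0$,
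\[
|\phi(y)|=\omega_\Lam^{-1}|\sin(t\omega_\Lam)|\,|y|^{-\al}\ge ct|y|^{-\al}.
\]
On the one-particle sector, \eqref{opineq} with $X=\{0\}$ and $\eta=1$ says that $|\phi\rangle\langle\phi|\le W$. This is equivalent to $\sum_y|\phi(y)|^2/W(y)\le1$. If $\beta\ge2\al-d$, then $W(y)\le C|y|^{d-2\al}$, and the sum diverges as $\Lam\uparrow\Z^d$.

Finally, take $\al=d$, so that \eqref{Jcond} holds for every exponent at most $d$. The coherent state with $\Phi=\sqrt\lambda\,\phi/|\phi|$ has $\br{n_x}_0=\lambda$ for all $x$. It satisfies $\br{n_0}_t=\lambda(\sum_y|\phi(y)|)^2$, which diverges as $\Lam\uparrow\Z^d$.\qed

\end{document}
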